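\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\bm{1}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Proof of a thermal liquid-gas phase transition in an array of quasi-one-dimensional dipolar Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a planar array of quasi-one-dimensional tubes of single-component fermions whose dipoles rotate in the plane of the array. For one tube, a thermal liquid-gas transition has been predicted within the Hartree-Fock approximation above a threshold coupling, but fluctuations are expected to remove it. We prove that the array has such a transition, without approximating its many-body Hamiltonian. For every nonzero dipole strength, every spacing of nonoverlapping tubes, and every sufficiently low temperature $T$, the density jumps from at most $\sqrt{AT}$ to at least $n_*>0$, where $A$ and $n_*$ are independent of $T$. It follows that the ground state is self-bound, with a nonzero saturation density, at every coupling. The proof combines reflection positivity across planes that no particle visits with a square-function inequality. It requires no Kac limit, but it does not locate the critical point.
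\end{abstract}

\maketitle

\section{Introduction}

Condensation of a vapor is the most familiar first-order phase transition. Since van der Waals, it has usually been identified from a loop in a mean-field isotherm. Whether the loop signals a true singularity depends on fluctuations, and therefore on the geometry of the system.

Dipolar gases offer a clean setting for this question in quantum matter. Microwave shielding has made degenerate fermionic molecules available~\cite{Schindewolf}, and self-bound droplets of such molecules appear in recent variational calculations~\cite{Bleiziffer}. In one dimension, Deuretzbacher {\it et al.}~\cite{Deuretzbacher} showed that attractive dipolar fermions are self-bound at $T=0$ once a two-body bound state exists. This happens at $\alpha\ell_{dd}/\ell_\perp\approx1.44$, where $\alpha$ describes the dipole orientation, $\ell_{dd}$ is the dipolar length, and $\ell_\perp$ is the tube width.

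Gao {\it et al.}~\cite{Gao} extended this picture to $T>0$. Within the Hartree-Fock approximation they obtained liquid-gas coexistence for $\alpha\ell_{dd}/\ell_\perp\gtrsim1.8$, and they cautioned that the transition might not survive at higher orders. Indeed, thermal transitions are excluded for classes of one-dimensional quantum gases~\cite{Sukhov} and for quantum spin chains with interactions decaying faster than $r^{-2}$~\cite{Scandi}. An isolated tube is thus expected to show only a crossover.

Optical lattices, however, produce arrays of tubes. Luttinger-liquid theory finds instabilities in planar arrays of dipolar fermions~\cite{Huang}, and attraction between separate layers is known to create chains of molecules~\cite{Wang}. The work closest to our physical picture is that of Knap {\it et al.}~\cite{Knap}. For static tilted dipoles in a planar array, they found mutually attracting chains, and classical ground-state energies consistent with phase separation from the vacuum. These studies do not establish a transition in the quantum system at $T>0$.

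Proofs of liquid-gas transitions in the continuum are scarce. The van der Waals theory is exact for infinitely long-ranged (Kac) attraction~\cite{LP}. At large finite range, the transition has been proved with a four-body repulsion~\cite{LMP}, for a quantum version of that model with Boltzmann statistics~\cite{Baffioni}, and for a pair potential defined through a grid of boxes~\cite{He}. Classical transitions have also been announced for specially constructed radial potentials~\cite{OpenAI}. We know of no earlier proof for fermions with the dipolar interaction.

In this paper, we prove that a planar array of dipolar Fermi gases has a thermal liquid-gas transition. The result goes beyond Ref.~\cite{Gao} in two ways: it includes all fluctuations, and it has no coupling threshold. It concerns an array with rotating dipoles, and we make no claim of a transition in a single tube.

Our tools are reflection positivity and infrared bounds~\cite{FSS,FILS}. Such bounds were used to exclude a range of an order parameter by Biskup and Chayes~\cite{BC}, and control of fluctuations scale by scale goes back to Dyson~\cite{Dyson}. The obstacle here is that particle motion spoils reflection positivity along the tubes. We recover it across planes that remain empty, and show that these planes are numerous enough to control the density.

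Section~\ref{sec:2} defines the model and derives two correlation inequalities. Section~\ref{sec:3} states and proves the main theorem and discusses its consequences, and Sec.~\ref{sec:4} is a summary. Three technical estimates are proved in the appendices. We set $\hbar$, $k_{\rm B}$, the particle mass, and the tube spacing to unity, and write $\beta=1/T$.

\section{Formalism}\label{sec:2}

\subsection{Model}

The tubes run along $z$ and are centered at $(x,y)=(j,0)$ with integer $j$. There is no tunneling between them. Each tube has one transverse orbital, with probability density $\varrho(x-j,y)$. We assume that $\varrho$ is even in $x$, vanishes for $|x|\ge1/2$, and has a square-integrable gradient. An example is the ground state of a harmonic trap with impenetrable barriers between the tubes.

Dipoles of moment $d\neq0$ rotate rapidly in the $xz$ plane. Their time-averaged interaction is $(d^2/2)\,\partial_y^2(1/r)$, which equals $-d^2/2r^3$ in that plane~\cite{Giovanazzi}. This is also the long-range interaction of molecules dressed by a circularly polarized microwave~\cite{Deng}. Contact terms do not contribute, because of the Pauli principle and because the orbitals do not overlap. Averaging over the orbitals gives the pair potential $-W_{j-j'}(z-z')$, with
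\begin{equation}
W_j(z)=\frac{d^2}{4\pi}\int d^2\kappa\,\frac{\kappa_y^2}{\kappa}\,|\hat\varrho(\bm\kappa)|^2\,e^{i\kappa_xj-\kappa|z|}.
\label{eq:W}
\end{equation}
A hat denotes a Fourier transform. The function $W$ is continuous, even in $j$ and in $z$, and obeys $|W_j(z)|\le C(1+j^2+z^2)^{-3/2}$. For $\ell_\perp\ll1$ the orbital in our example approaches a Gaussian, for which
\begin{equation}
W_0(z)=\frac{d^2}{4\ell_\perp^3}\int_0^\infty du\,u^2e^{-u^2/2-u|z|/\ell_\perp}.
\end{equation}
This is the attraction studied in Ref.~\cite{Gao}, with $\alpha=1/4$ and $\ell_{dd}=d^2$.

The Hamiltonian is
\begin{equation}
H=-\frac12\sum_i\frac{\partial^2}{\partial z_i^2}+\sum_{i<i'}\left[-W_{j_i-j_{i'}}(z_i-z_{i'})+\delta_{j_ij_{i'}}\,v(z_i-z_{i'})\right],
\label{eq:H}
\end{equation}
where particle $i$ belongs to tube $j_i$. The optional potential $v$ is bounded, even, and of finite range. It may vanish, or it may represent a repulsive core of any finite height.

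We place $M$ tubes of length $M$ on a torus, with $M$ even, and periodize the potentials. In a tube with $N_j$ particles, the wave function acquires the factor $(-1)^{N_j-1}$ when one particle goes around the ring. With $\mathcal K=H-\mu N$, we define
\begin{equation}
\Xi=\tr e^{-\beta\mathcal K},\qquad P_M=\frac{T}{M^2}\ln\Xi,\qquad n_M=\frac{\partial P_M}{\partial\mu}.
\end{equation}

Appendix~\ref{app:a} establishes the following facts for $T\le1$.
\begin{itemize}
\item[(i)] The pressure $P=\lim_{M\to\infty}P_M$ exists and equals that of an array with hard-wall ends.
\item[(ii)] The density $\partial_\mu P$ tends to zero as $\mu\to-\infty$. It exceeds $1$ for $\mu\ge\mu_1$, with $\mu_1$ independent of $T$.
\item[(iii)] For $\mu\le\mu_1$, the number $N_c$ of particles in a unit segment of a tube obeys $\langle N_c^3\rangle\le C$.
\end{itemize}
From now on $T\le1$ and $\mu\le\mu_1$. Constants $C$ depend only on $d$, $\varrho$, and $v$, and $M$ is taken large after all other parameters are fixed.

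\subsection{Path integral and reflection positivity}

With our boundary condition, the fermions in each ring are equivalent to impenetrable bosons~\cite{Girardeau}. The Feynman-Kac formula therefore represents the Gibbs state as a probability measure on noncolliding Brownian paths in imaginary time $t\in[0,\beta]$. This measure is invariant under translations in $j$, $z$, and $t$.

Let $\rho_j(z,t)$ be the particle density in tube $j$. For a time window $0<\tau\le\beta$, let
\begin{equation}
\bar\rho_j(z)=\frac1\tau\int_0^\tau dt\,\rho_j(z,t).
\end{equation}
This is an integrable function, since Brownian occupation measures have densities. By (iii) and $\langle N_c\rangle=n_M$,
\begin{equation}
\sum_q\frac{\langle|\hat{\bar\rho}_j(q)|^2\rangle}{M^2(1+q^2)}
=\Big\langle\Big(\int_0^\infty dz\,e^{-z}\bar\rho_j(z)\Big)^2\Big\rangle
\le C\langle N_c^2\rangle\le C\sqrt{n_M}\le C,
\label{eq:moment}
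\end{equation}
where $q\in2\pi\mathbb Z/M$.

We first reflect across planes between tubes. For $j\ge1$ and $\omega=\sqrt{k^2+q^2}$, the Fourier transform of $W_j$ along $z$ is
\begin{equation}
\hat W_j(q)=\frac{d^2}{2}\int dk\,\frac{k^2}{\omega}\left|\int dx\,dy\,\varrho(x,y)\,e^{\omega x-iky}\right|^2e^{-\omega j}.
\label{eq:Wq}
\end{equation}
Here we used the symmetry and the support of $\varrho$. In particular, $\hat W_1(q)\ge1/C$ for $|q|\le1$.

Periodization replaces $e^{-\omega j}$ by $[e^{-\omega j}+e^{-\omega(M-j)}]/(1-e^{-\omega M})$. For tubes on opposite sides of a reflection plane, both exponentials factorize symmetrically. The attraction between the two halves of the torus is therefore a positive semidefinite bilinear form of their densities.

Write $\Xi=\mathcal Z(\nu,\dots,\nu)$, where the measure $\nu$ collects all factors that involve one tube only, and
\begin{align}
\mathcal Z(\nu_0,\dots,\nu_{M-1})&=\int\prod_j\nu_j(d\rho_j)\,e^{-\mathcal D(\rho,\rho)/2},\\
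\mathcal D(\rho,\rho)&=\sum_{j<j'}\int_0^\beta\! dt\int\! dz\,dz'\,(\rho_j-\rho_{j'})(z,t)\,W_{j-j'}(z-z')\,(\rho_j-\rho_{j'})(z',t).
\end{align}
The multilinear functional $\mathcal Z$ is invariant under cyclic shifts and obeys the Schwarz inequality under the reflection. These are the hypotheses of the chessboard estimate (Theorem 4.1 of Ref.~\cite{FILS}), which states that
\begin{equation}
\mathcal Z(\nu_0,\dots,\nu_{M-1})\le\prod_j\mathcal Z(\nu_j,\dots,\nu_j)^{1/M}.
\label{eq:chess}
\end{equation}
Its first consequence is that nearby tubes have similar density profiles.

\begin{lemma}\label{lem:ir}
For $0\le j<M$ and any real function $f$ of bounded variation on the ring,
\begin{equation}
\Big\langle\Big|\int dz\,f\,(\bar\rho_0-\bar\rho_j)\Big|^2\Big\rangle
\le\frac{Cj}{\tau}\|f\|_2^2+C\sqrt{n_M}\,\sup_{|q|\ge1}q^2|\hat f(q)|^2.
\label{eq:ir}
\end{equation}
\end{lemma}

{\it Proof.} Apply Eq.~\eqref{eq:chess} to the measures obtained from $\nu$ by shifting $\rho_j$ by a field $h_j(z,t)$. A shift common to all tubes leaves $\mathcal D$ unchanged, so $\langle e^{-\mathcal D(h,\rho)}\rangle\le e^{\mathcal D(h,h)/2}$. Expanding to second order gives $\langle\mathcal D(h,\rho)^2\rangle\le\mathcal D(h,h)$.

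Regard the numbers $\hat W_{j-j'}(q)\ge0$ as conductances between tubes. Let $u$ be the potential produced by a unit current from tube $0$ to tube $j$. The effective resistance is at most $j/\hat W_1(q)$. Choosing $h=u\cos qz$ and $h=u\sin qz$ on $0\le t\le\tau$, and $h=0$ at other times, we obtain
\begin{equation}
\langle|\hat{\bar\rho}_0(q)-\hat{\bar\rho}_j(q)|^2\rangle\le\frac{Mj}{\tau\hat W_1(q)}.
\end{equation}
Different wave numbers are uncorrelated by translation invariance. We use this bound for $|q|\le1$ and Eq.~\eqref{eq:moment} for $|q|>1$. \eop

We next reflect across planes perpendicular to the tubes. Fix a length $\ell\ge\ell_1$. Here $\ell_1\ge10$ exceeds the range of $v$, and is so large that $|\hat\varrho(0,s)|^2\ge1/2$ for $|s|\le10/\ell_1$. Define the random set of empty points
\begin{equation}
G_j=\{z:\text{no particle of tube $j$ comes within $\ell$ of $z$ or of $z+M/2$ during $[0,\tau]$}\}.
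\end{equation}
With $k_R(z)=e^{-|z|/R}/2R$, let
\begin{equation}
X_j(R,z)=R\,\partial_z(k_R*\bar\rho_j)(z),\qquad
S_j(z)^2=\int_{\ell/10}^{M}\frac{dR}{R}\,X_j(R,z)^2.
\label{eq:S}
\end{equation}
Thus $X_j(R,z)$ is half the difference between the densities to the right and to the left of $z$, averaged over a length $R$. The square function $S_j$ collects this imbalance over all scales. We regard $X_j=X_j(\cdot,0)$ as a vector in $\mathcal H=L^2([\ell/10,M],dR/R)$.

\begin{lemma}\label{lem:gd}
For any set $J$ of tubes and any $h_j\in\mathcal H$,
\begin{equation}
\Big\langle\prod_{j\in J}\one[0\in G_j]\,e^{\tau(h_j,X_j)}\Big\rangle\le\exp\Big(\frac{\tau}{d^2}\sum_{j\in J}\|h_j\|^2\Big).
\label{eq:gd}
\end{equation}
\end{lemma}

{\it Proof.} The factor $e^{\tau(h_j,X_j)}$ is the weight of a bounded one-body potential. Let $\mathcal K'$ be the operator in which each tube of $J$ feels this potential and has hard walls excluding $|z|\le\ell$ and $|z-M/2|\le\ell$. Put $\Xi'=\tr e^{-\beta\mathcal K'}$. By H\"older's inequality for traces, the left side of Eq.~\eqref{eq:gd} is
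\begin{equation}
\Xi^{-1}\tr\big(e^{-\tau\mathcal K'}e^{-(\beta-\tau)\mathcal K}\big)\le(\Xi'/\Xi)^{\tau/\beta}.
\end{equation}
By Eq.~\eqref{eq:chess}, it therefore suffices to prove $\Xi'\le\Xi\,e^{\beta M\|h\|^2/d^2}$ when all tubes carry the walls and the same $h$. For this purpose we may take $\tau=\beta$.

No path crosses the walls, and $v$ does not act across them. Let $\rho_j^\pm(z,t)=\rho_j(\pm z,t)$ for $0<z<M/2$. At $h=0$, the path measure is a product of two identical measures for $\rho^+$ and $\rho^-$, multiplied by $e^{\mathcal B(\rho^+,\rho^-)}$. The bilinear form $\mathcal B$ is the time integral of the attraction between the two halves. By Eq.~\eqref{eq:W} and Poisson summation, its kernel is
\begin{equation}
\frac{d^2}{2M}\sum_{\kappa_x\in2\pi\mathbb Z/M}\int d\kappa_y\,\frac{\kappa_y^2}{\kappa}\,|\hat\varrho(\bm\kappa)|^2e^{i\kappa_x(j-j')}\,Q_\kappa(z,z'),\qquad
Q_s=\frac{e_1\otimes e_1+e_2\otimes e_2}{1-e^{-sM}},
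\label{eq:B}
\end{equation}
where $e_1(z)=e^{-sz}$ and $e_2(z)=e^{-s(M/2-z)}$. Every term is positive semidefinite.

The periodization of $\operatorname{sgn}(z)e^{-s|z|}$ is $\psi_s=(e_1-e^{-sM/2}e_2)/(1-e^{-sM})$. The Schwarz inequality gives $Q_s\ge\tanh(sM/2)\,\psi_s\otimes\psi_s$. With $\Delta=\rho^+-\rho^-$, we also have $X_j(R)=(2R)^{-1}\int_0^{M/2}\psi_{1/R}\bar\Delta_j\,dz$. In Eq.~\eqref{eq:B}, keep only $\kappa_x=0$ and $|\kappa_y|=1/R$ with $\ell/10\le R\le M$. Using the Schwarz inequality in time and $2\tanh(1/2)>1/2$, we find
\begin{equation}
\mathcal B(\Delta,\Delta)\ge\frac{d^2\beta}{2M}\Big\|\sum_jX_j\Big\|^2.
\label{eq:Blower}
\end{equation}

Hence the linear functional $\beta\sum_j(h,X_j)$ equals $\mathcal B(u,\Delta)$ for some $u$ in the Hilbert space defined by $\mathcal B$, with $\mathcal B(u,u)\le2\beta M\|h\|^2/d^2$. Absorb the factors $e^{\mathcal B(\rho^\pm,\rho^\pm)/2}$ into the measures of the two halves. The remaining weight is
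\begin{equation}
e^{\mathcal B(u,u)/2}\,e^{-\mathcal B(\Delta-u,\Delta-u)/2}.
\end{equation}
The Gaussian in the second factor is a translation-invariant, positive definite kernel in $(\rho^+,\rho^-)$. By the Schwarz inequality, its integral against two identical measures is largest at $u=0$. There it equals the partition function with walls and no field, which is at most $\Xi$. \eop

\section{Results and discussion}\label{sec:3}

\subsection{Finite-temperature equation of state and phase diagram}

\begin{theorem}\label{thm}
For every $d\ne0$ and every admissible $\varrho$ and $v$, there are constants $n_*>0$ and $A<\infty$ with the following property. For each $0<T<n_*^2/A$ there is a chemical potential $\mu_{\rm c}(T)$ at which the pressure of the Hamiltonian \eqref{eq:H} is not differentiable, and
\begin{equation}
n_{\rm gas}\equiv\partial_\mu^-P(T,\mu_{\rm c})\le\sqrt{AT}<n_*\le\partial_\mu^+P(T,\mu_{\rm c})\equiv n_{\rm liquid}.
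\end{equation}
\end{theorem}

The free energy density $F(n)=\sup_\mu(\mu n-P)$ is therefore linear on $[n_{\rm gas},n_{\rm liquid}]$. The exact isotherm has a horizontal segment, whose ends have equal $T$, $P$, and $\mu$. The coexistence region contains the whole set $\sqrt{AT}<n<n_*$ of the $T$-$n$ plane.

We show that no phase has a density in this set, using three estimates. The first says that a dilute array has many empty points. A free particle diffuses over a distance $\ell$ in a time of order $\ell^2$. Lemma~\ref{lem:ir} ties the particles of neighboring tubes together, and this keeps an interval empty for much longer.

\begin{lemma}\label{lem:void}
For $\ell^2\le\tau\le\beta$,
\begin{equation}
\Prob(0\notin G_0)\le C\Big[n_M\ell+\Big(\frac{\tau}{\ell^2}\Big)^2\ell^{-2/7}\Big].
\label{eq:void}
\end{equation}
\end{lemma}

{\it Proof.} Let $O$ be a bounded symmetric Lipschitz function of the particle positions with $\sum_i|\partial_iO|^2\le\Gamma$. Appendix~\ref{app:b} shows that, for any time interval $I$ of length at most $\beta$,
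\begin{equation}
\Big\langle\sup_{t,t'\in I}|O(t)-O(t')|^4\Big\rangle\le C\,\Gamma^2|I|^2.
\label{eq:osc}
\end{equation}

Let $f(z)=\phi(z/\ell)^2$, where $\phi$ is smooth, takes values in $[0,1]$, equals $1$ on $[-2,2]$, and vanishes outside $[-3,3]$. Then $f'^2\le Cf/\ell^2$. For an integer $b$, put $\Phi_j(t)=\int f\rho_j\,dz$ and $\Phi=b^{-1}\sum_{j=0}^{b-1}\Phi_j$. We use two observables:
\begin{equation}
O_1=\min(\Phi,1),\qquad O_2=\min(D/2\ell,1),
\end{equation}
where $D$ is the distance from the origin to the nearest particle of tube $0$. For $O_1$ we can take $\Gamma=C/b\ell^2$, because $\sum_j\Phi_j\le b$ wherever its gradient is nonzero. For $O_2$ we can take $\Gamma=1/4\ell^2$.

Divide $[0,\tau]$ into $b^2$ equal subintervals, and consider four events.
\begin{itemize}
\item[(a)] $\Phi(0)\ge1/4$. The probability is at most $4\langle\Phi\rangle\le Cn_M\ell$.
\item[(b)] $O_1$ varies by at least $1/4$ during $[0,\tau]$. By Eq.~\eqref{eq:osc}, the probability is at most $C\tau^2/b^2\ell^4$.
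\item[(c)] On some subinterval, the time average of $\Phi_0-\Phi$ is at least $1/2$. By Lemma~\ref{lem:ir} with window $\tau/b^2$, the probability is at most $Cb^2(b^3\ell/\tau+\ell^{-2})$.
\item[(d)] On some subinterval, $O_2$ varies by at least $1/2$. By Eq.~\eqref{eq:osc}, the probability is at most $C\tau^2/b^2\ell^4$.
\end{itemize}

Suppose that none of them occurs. Then $\Phi<1/2$ throughout $[0,\tau]$, so the average of $\Phi_0$ on each subinterval is below $1$. Each subinterval thus contains a time with no particle of tube $0$ in $[-2\ell,2\ell]$, at which $O_2=1$. Since (d) fails, $D>\ell$ throughout $[0,\tau]$.

The same argument applies at $z=M/2$. Choosing $b=\lceil\ell^{1/7}\rceil$ and using $\tau\ge\ell^2$ gives Eq.~\eqref{eq:void}. \eop

The second estimate says that the density is nearly balanced about an empty point, at all scales at once.

\begin{lemma}\label{lem:upper}
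For $1\le\tau\le\beta$,
\begin{equation}
\big\langle\one[0\in G_0]\,S_0(0)^2\big\rangle\le C\Big[\frac1\tau+\frac{1}{\ell\sqrt\tau}+\frac{\sqrt{n_M}}{\ell^2}\Big].
\label{eq:upper}
\end{equation}
\end{lemma}

{\it Proof.} Regard $X=(X_j)$ as a vector in $\mathcal H^M$. Split the range of $R$ into octaves starting at $R_k=2^k\ell/10$, with $k\ge0$. Divide octave $k$ into $p_k=\lceil2^{k/4}\sqrt\tau\,\rceil$ equal intervals in $\ln R$. For this octave, group the tubes into $\lceil M/b_k\rceil$ blocks of at most $b_k=\lceil2^{k/2}\sqrt\tau\,\rceil$ consecutive tubes. For large $M$, all $b_k\le M$. A cell is the product of one interval and one block. The number of cells is at most $\sum_k2Mp_k/b_k\le CM$.

Let $\Pi$ be the orthogonal projection that averages over cells. It is the product of an average over $\ln R$ and an average over tubes, whose errors we bound separately.

The Fourier multiplier defining $X_j(R)$ is $iRq/(1+R^2q^2)$. Its derivative with respect to $\ln R$ has squared modulus at most $1/(1+q^2)$. By Eq.~\eqref{eq:moment} and the Poincar\'e inequality, the first average has a mean-square error of at most $C/p_k^2$ per tube in octave $k$. For the second average we use Lemma~\ref{lem:ir}, with $\|f\|_2^2\le C/R$ and $q^2|\hat f|^2\le R^{-2}$. Altogether,
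\begin{equation}
\frac{\langle\|X-\Pi X\|^2\rangle}{M}\le C\sum_k\Big[\frac1{p_k^2}+\frac{b_k}{\tau R_k}+\frac{\sqrt{n_M}}{R_k^2}\Big]
\le C\Big[\frac1\tau+\frac1{\ell\sqrt\tau}+\frac{\sqrt{n_M}}{\ell^2}\Big].
\label{eq:proj}
\end{equation}

For a fixed set $J$ of tubes, let $\Pi_J$ project onto the vectors that vanish outside $J$ and are constant on the part of each cell within $J$. Its rank is at most $CM$. The restriction of $\Pi X$ to $J$ lies in the range of $\Pi_J$, so
\begin{equation}
\sum_{j\in J}\|X_j\|^2\le\|\Pi_JX\|^2+\|X-\Pi X\|^2.
\label{eq:pyth}
\end{equation}
In Lemma~\ref{lem:gd}, take $h=(d^2/4\tau)^{1/2}\xi$ and average over a standard Gaussian vector $\xi$ in the range of $\Pi_J$. This gives
\begin{equation}
\Big\langle e^{d^2\tau\|\Pi_JX\|^2/8}\prod_{j\in J}\one[0\in G_j]\Big\rangle\le2^{(\operatorname{rank}\Pi_J)/2}\le e^{CM}.
\end{equation}
Now sum over the $2^M$ sets $J$. For the random set $J_*=\{j:0\in G_j\}$ we obtain $\langle e^{d^2\tau\|\Pi_{J_*}X\|^2/8}\rangle\le e^{CM}$. Jensen's inequality then gives $\langle\|\Pi_{J_*}X\|^2\rangle\le CM/\tau$. Insert this and Eq.~\eqref{eq:proj} into Eq.~\eqref{eq:pyth}, and divide by $M$. \eop

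The third estimate is deterministic. If a profile is empty almost everywhere but has a nonzero mean, it must be unbalanced as seen from the empty points. This is an inequality of Littlewood-Paley type, in the spirit of Ref.~\cite{FS}. We prove it in Appendix~\ref{app:c}.

\begin{lemma}\label{lem:lower}
There is an absolute constant $\delta_0>0$ with the following property. Let $\rho\ge0$ be integrable on a ring of length $M\ge\ell$, with mean $\bar n$, and define $S$ from $\rho$ as in Eq.~\eqref{eq:S}. Suppose that $G$ covers a fraction at least $1-\delta_0$ of the ring and lies at distance at least $\ell$ from the support of $\rho$. Then
\begin{equation}
\frac1M\int_Gdz\,S(z)^2\ge2^{-12}\,\bar n^2.
\end{equation}
\end{lemma}

{\it Proof of Theorem~\ref{thm}.} We shall choose $\eta\le1$, then $A\ge1$, and finally $n_*\le1$. Suppose that $P$ is differentiable at $\mu$, with $n=\partial_\mu P\in[\sqrt{AT},n_*]$. Then $\mu<\mu_1$, and $n_M\to n$ by convexity.

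The density of a single tube is unlikely to be much smaller than $n$. For $h>0$, Eq.~\eqref{eq:chess} gives $\langle e^{-\beta hN_0}\rangle\le[\Xi(\mu-h)/\Xi(\mu)]^{1/M}$, and hence
\begin{equation}
\Prob(N_0<nM/2)\le\exp\{\beta M[P_M(\mu-h)-P_M(\mu)+hn/2]\}.
\label{eq:conc}
\end{equation}
For small fixed $h$, this tends to zero as $M\to\infty$.

Set
\begin{equation}
\ell=\eta/n,\qquad\tau=A/n^2.
\end{equation}
The condition $n\ge\sqrt{AT}$ ensures $\tau\le\beta$. For large $M$, Lemmas~\ref{lem:void} and~\ref{lem:upper} give
\begin{align}
\Prob(0\notin G_0)&\le C\big[\eta+A^2\eta^{-30/7}n_*^{2/7}\big],\label{eq:one}\\
\big\langle\one[0\in G_0]\,S_0(0)^2\big\rangle&\le Cn^2\big[A^{-1}+\eta^{-1}A^{-1/2}+\eta^{-2}n_*^{1/2}\big].\label{eq:two}
\end{align}
Choose $\eta$ small, then $A$ large, and then $n_*\le\eta/\ell_1$ small. We can arrange that the right side of Eq.~\eqref{eq:one} is at most $\delta_0/4$, and that of Eq.~\eqref{eq:two} is at most $2^{-16}n^2$. These choices do not depend on $T$ or $\mu$.

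By translation invariance and Markov's inequality, $G_0$ covers a fraction at least $1-\delta_0$ of the ring with probability at least $3/4$. By Eq.~\eqref{eq:conc}, with probability at least $1/2$ we also have $N_0/M\ge n/2$. On that event Lemma~\ref{lem:lower} applies to $\bar\rho_0$. Therefore
\begin{equation}
\big\langle\one[0\in G_0]\,S_0(0)^2\big\rangle=\Big\langle\frac1M\int_{G_0}dz\,S_0(z)^2\Big\rangle\ge2^{-15}n^2,
\end{equation}
which contradicts Eq.~\eqref{eq:two}.

Thus $\partial_\mu P$ never lies in $[\sqrt{AT},n_*]$. It is nondecreasing, exists at all but countably many points, and by (ii) runs from $0$ to values above $1$. It must jump across this interval. \eop

\subsection{Zero-temperature limit}

The bounds are uniform in $T$, so they also constrain the ground state. The function $P_M$ is convex and nondecreasing in $T$, and it is bounded for $T\le2$ (Appendix~\ref{app:a}). Hence
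\begin{equation}
0\le P(T,\mu)-P(0,\mu)\le CT.
\end{equation}
Wherever $P(0,\cdot)$ is differentiable, the one-sided derivatives of $P(T,\cdot)$ converge to its derivative. By Theorem~\ref{thm}, this derivative cannot lie in $(0,n_*)$.

Let $\mu_0$ be the largest chemical potential with $P(0,\mu)=0$. The density jumps at $\mu_0$ from zero to at least $n_*$. Consequently,
\begin{equation}
E/N=\mu_0\quad(0<n\le n_*),\qquad
\lim_{T\to0}\mu_{\rm c}(T)=\mu_0,\qquad
\lim_{T\to0}P(T,\mu_{\rm c})=0.
\end{equation}

To see that $\mu_0<0$, take a filled Fermi sea in each tube as a trial state. Its pair density within a tube is at most $Cn^4z^2$, and $W_0\ge0$. Thus
\begin{equation}
\mu_0\le\frac{\pi^2n^2}{6}-n\sum_{j\ge1}\hat W_j(0)+Cn^3,
\label{eq:trial}
\end{equation}
which is negative for small $n$. The exact ground state is therefore self-bound at every coupling, with a saturation density of at least $n_*$.

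\subsection{Comparison with the Hartree-Fock approximation}

In one tube, the direct and exchange energies cancel at low density. This is the origin of the threshold in the Hartree-Fock phase diagram of Ref.~\cite{Gao}. There is no exchange between different tubes, so the term linear in $n$ survives in Eq.~\eqref{eq:trial}. Theorem~\ref{thm} accordingly holds below both the Hartree-Fock threshold $1.8$ and the two-body threshold $1.44$ of an isolated tube.

The variational bound \eqref{eq:trial} alone does not imply a transition. A negative $\mu_0$ is compatible with a gas of bound chains whose density grows continuously from zero. Theorem~\ref{thm} excludes this alternative.

The mechanism is visible in Eq.~\eqref{eq:Blower}. Summed over tubes, the dipolar attraction decays as $d^2/z^2$, so a density imbalance costs the same energy per tube at every length scale. The same tail produces the logarithmic surface tension noted in Ref.~\cite{Knap}, and it recalls the marginal interaction behind the Thouless effect~\cite{Thouless}. In a dilute gas of chains, the competing confinement energy would also scale as $z^{-2}$. Lemma~\ref{lem:void} shows that it is in fact parametrically smaller, which is why no minimum coupling is needed.

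\subsection{Discussion}

The theorem is exact for the Hamiltonian \eqref{eq:H}, whose assumptions matter in the proof. Equation~\eqref{eq:Wq} uses nonoverlapping orbitals, and the two reflections together use the circular rotation of the dipoles in the plane. We have not treated static tilted dipoles, elliptical polarization, tunneling, or excited transverse modes. A shielding core is covered only insofar as it can be represented by $v$.

The constants $A$ and $n_*$ are far from optimal. The inequality $T_{\rm c}\ge n_*^2/A>0$ thus gives no useful numerical estimate of the critical temperature. We also do not decide whether the dense phase carries additional order, such as pairing or a density wave. The word ``liquid'' refers here to the high-density side of the jump.

\section{Summary}\label{sec:4}

We have proved that a planar array of quasi-one-dimensional dipolar Fermi gases, with dipoles rotating in its plane, undergoes a first-order liquid-gas transition at all sufficiently low temperatures. The transition occurs at every dipole strength and every spacing of nonoverlapping tubes. The density jump stays bounded away from zero as $T\to0$, where the system becomes self-bound. The coexistence found by Gao {\it et al.} at the Hartree-Fock level for one tube therefore has an exact counterpart in the array.

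Locating the critical point is a natural next step. The path integral has positive weights, so it is accessible to Monte Carlo methods without a sign problem. Extending the proof to static dipoles would require a replacement for reflection positivity.

\appendix

\section{Stability and thermodynamic limit}\label{app:a}

Divide the tubes into unit segments $c$, and let $\mathcal N_3=\sum_cN_c^3$. The decay of $W$ bounds the absolute value of the interaction by $C\sum_cN_c^2$. Imposing Neumann conditions between segments lowers the kinetic energy to $\sum_cT_c$, and the Pauli principle gives
\begin{equation}
T_c\ge\frac{\pi^2}{12}N_c(N_c-1)(2N_c-1).
\end{equation}
For $\mu$ bounded above, it follows that $\mathcal K-\mathcal N_3/4\ge\sum_c(T_c/2+N_c-C)$. For $T\le2$ we obtain
\begin{equation}
\ln\tr e^{-\beta(\mathcal K-\mathcal N_3/4)}\le C\beta M^2.
\label{eq:stab}
\end{equation}
The same argument shows that the auxiliary measures in Sec.~\ref{sec:2} are finite, and that $\mathcal K\ge0$ for sufficiently negative $\mu$.

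Since $\Xi\ge1$, Eq.~\eqref{eq:stab} gives $0\le P_M\le C$. The Peierls-Bogoliubov inequality gives $\langle\mathcal N_3\rangle\le CM^2$, which is (iii).

A Fermi sea of density $2$ gives $P_M\ge2\mu-C$. By convexity, $\partial_\mu^-P\ge[P(\mu)-P(0)]/\mu>1$ for large $\mu$, uniformly in $T\le1$. Also, $P$ is convex, nondecreasing, and nonnegative, so its slope vanishes as $\mu\to-\infty$. This proves (ii).

For (i) we adapt the standard comparison of boundary conditions~\cite{Robinson}. Let $P_B^{\rm D}$ and $P_B^{\rm N}$ be the pressures of $B$ tubes of length $B$, with Dirichlet and Neumann ends and with unperiodized interactions. Equation~\eqref{eq:stab} holds for these blocks as well. By convexity, adding $\pm\delta\mathcal N_3$ with $\delta\le1/8$ changes any of the pressures by at most $C\delta$. Since
\begin{equation}
\epsilon_cN_c^2\le\delta N_c^3+\epsilon_c^3/\delta^2,
\end{equation}
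a perturbation bounded by $\sum_c\epsilon_cN_c^2$ is negligible whenever the mean of $\epsilon_c^3$ tends to zero.

Tile the torus with such blocks. The leftover segments form a vanishing fraction as $M\to\infty$. The interactions between blocks and with periodic images are bounded as above, with $\epsilon_c=C/(1+D_c)$, where $D_c$ is the distance to the boundary of the block. The mean of $\epsilon_c^3$ is $O(1/B)$. Dirichlet-Neumann bracketing therefore gives, as $B\to\infty$,
\begin{equation}
P_B^{\rm D}-o(1)\le\liminf_MP_M\le\limsup_MP_M\le P_B^{\rm N}+o(1).
\end{equation}

Finally, extend a one-particle wave function evenly across each end of its tube. Multiply it by a smooth cutoff that vanishes one unit outside the end and obeys $\chi(z)^2+\chi(-z)^2=1$, with $z$ measured from that end. This is an isometry from the Neumann form domain into the Dirichlet form domain of a tube of length $B+2$. It raises the kinetic energy by at most $C$ per particle in the end segments, and it moves no other particles. The change in the many-body energy is again bounded by $\sum_c\epsilon_cN_c^2$. The min-max principle gives $P_B^{\rm N}\le P_{B+2}^{\rm D}+o(1)$, which proves (i).

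\section{Fluctuations in imaginary time}\label{app:b}

We prove Eq.~\eqref{eq:osc} with the exponential weights of Davies~\cite{Davies}. Let $E_1\le E_2\le\cdots$ be the eigenvalues of $\mathcal K$, and let $Y_t=e^Oe^{-t\mathcal K}e^{-O}$. As quadratic forms,
\begin{equation}
\operatorname{Re}\big(e^O\mathcal Ke^{-O}\big)=\mathcal K-\frac12\sum_i|\partial_iO|^2\ge\mathcal K-\frac\Gamma2.
\end{equation}
Differentiating $\|Y_t\Psi\|^2$ gives $\|Y_t\|\le e^{-t(E_1-\Gamma/2)}$. Apply the same argument to the $k$th antisymmetric tensor power of $Y_t$. It bounds the product of the $k$ largest singular values of $Y_t$ by $\prod_{i\le k}e^{-t(E_i-\Gamma/2)}$.

Weyl's majorization lemma~\cite{Simon} states that such inequalities for all partial products imply the corresponding inequality for sums of $p$th powers. Thus the Schatten norms obey $\|Y_t\|_p\le e^{t\Gamma/2}\|e^{-t\mathcal K}\|_p$. H\"older's inequality with $p=\beta/t$ now yields
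\begin{equation}
\langle e^{O(t)-O(0)}\rangle=\Xi^{-1}\tr\big(e^{-(\beta-t)\mathcal K}Y_t\big)\le e^{t\Gamma/2}.
\end{equation}
Applying this to $\pm O/\sqrt{\Gamma t}$ gives $\langle|O(t)-O(0)|^4\rangle\le C\Gamma^2t^2$.

Divide $I$ into $2^k$ equal parts. The largest increment of $O$ over these parts has $L^4$ norm at most $C2^{k/4}(\Gamma|I|2^{-k})^{1/2}$. Since the paths are continuous, the oscillation of $O$ on $I$ is at most twice the sum of these largest increments over $k\ge0$. The sum converges and gives Eq.~\eqref{eq:osc}.

\section{Lower bound on the square function}\label{app:c}

We prove Lemma~\ref{lem:lower}. By homogeneity, take $\bar n=1$. Square brackets denote the average over the ring, and integrals over $R$ run from $\ell/10$ to $M$ unless limits are shown. Set
\begin{equation}
\theta=16e^5,\qquad\delta_0=(256\,\theta)^{-2},\qquad\sigma=\rho+4\theta\,\one_{G^c},\qquad U_R=k_R*\sigma.
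\end{equation}
Then $1\le[\sigma]\le1.01$, and
\begin{equation}
U_R-R^2U_R''=\sigma,\qquad R|U_R'|\le U_R.
\label{eq:ode}
\end{equation}

{\it Step 1: the imbalance is large where $U_R$ is bounded.} Let $\Omega=\{z\in G:\sup_{R>0}U_R(z)\le16\}$. The supremum is bounded by the Hardy-Littlewood maximal function of $\sigma$, which exceeds $16$ on a fraction at most $2[\sigma]/16$ of the ring. Hence $[\one_\Omega]\ge1/2$.

Put $g_R=k_{R/2}*\one_\Omega$. Partial fractions in Fourier space give $R^2[U_R'g_R']=\frac43[\one_\Omega(U_{R/2}-U_R)]$. Therefore
\begin{equation}
-\int\frac{dR}{R}\,R^2[U_R'g_R']=\frac43\Big(\int_{M/2}^M-\int_{\ell/20}^{\ell/10}\Big)\frac{dR}{R}\,[\one_\Omega U_R].
\label{eq:repro}
\end{equation}
For $R\ge M/2$, Eq.~\eqref{eq:ode} gives $U_R\ge1/e$ everywhere, so $[\one_\Omega U_R]\ge1/2e$. For $R\le\ell/10$, the separation of $G$ from the support of $\rho$ gives $[\one_\Omega U_R]\le e^{-10}+0.01$. The quantity \eqref{eq:repro} thus exceeds $1/8$.

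Let $D(z)$ be the distance to $\Omega$. Then $R|U_R'|\le U_R\le16e^{D/R}$ and $R|g_R'|\le2g_R\le2e^{-2D/R}$. The region $D>5R$ contributes at most
\begin{equation}
32\int_5^\infty\frac{du}{u}\,e^{-u}<\frac1{16}
\end{equation}
to the left side of Eq.~\eqref{eq:repro}. The remaining region contributes at least $1/16$, and there $U_R\le\theta$. By Parseval's identity, $\int_0^\infty(dR/R)\,R^2[g_R'^2]\le2$. The Schwarz inequality then gives
\begin{equation}
\int\frac{dR}{R}\,R^2\big[\one_{\{U_R\le\theta\}}U_R'^2\big]\ge2^{-9}.
\label{eq:step1}
\end{equation}

{\it Step 2: at least half of it lies in $G$.} Let $w$ be smooth and nonincreasing, equal to $1$ on $[0,\theta]$ and to $0$ on $[2\theta,\infty)$. Drop the index $R$. Since $\sigma\ge4\theta\one_{G^c}$, Eq.~\eqref{eq:ode} and an integration by parts give
\begin{equation}
4\theta\,[\one_{G^c}w(U)U'^2]\le[\sigma w(U)U'^2]=[Uw(U)U'^2]+\frac{R^2}{3}[w'(U)U'^4]\le2\theta\,[w(U)U'^2].
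\end{equation}
Hence $[\one_GU'^2]\ge\frac12[w(U)U'^2]$, and Eq.~\eqref{eq:step1} yields
\begin{equation}
\Big(\int\frac{dR}{R}\,R^2[\one_GU_R'^2]\Big)^{1/2}\ge\frac1{32}.
\label{eq:step2}
\end{equation}

{\it Step 3: removal of the auxiliary term.} By Parseval's identity, the contribution of $4\theta\one_{G^c}$ to the norm in Eq.~\eqref{eq:step2} is at most $4\theta\sqrt{\delta_0/2}<1/64$. The triangle inequality gives $[\one_GS^2]^{1/2}\ge1/64$, as claimed. \eop

\begin{thebibliography}{99}
\bibitem{Schindewolf} A. Schindewolf {\it et al.}, Nature {\bf 607}, 677 (2022).
\bibitem{Bleiziffer} L. P. Bleiziffer, L. Wang, and T. Shi, arXiv:2612.03288.
\bibitem{Deuretzbacher} F. Deuretzbacher, G. M. Bruun, C. J. Pethick, M. Jona-Lasinio, S. M. Reimann, and L. Santos, Phys. Rev. A {\bf 88}, 033611 (2013).
\bibitem{Gao} L. Gao, K. Takayama, H. Tajima, T. M. Doi, and H. Liang, arXiv:2512.09252.
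\bibitem{Sukhov} Yu. M. Sukhov, Theor. Math. Phys. {\bf 10}, 75 (1972).
\bibitem{Scandi} M. Scandi and \'A. M. Alhambra, arXiv:2612.13803.
\bibitem{Huang} Y.-P. Huang and D.-W. Wang, arXiv:0908.0072.
\bibitem{Wang} D.-W. Wang, M. D. Lukin, and E. Demler, Phys. Rev. Lett. {\bf 97}, 180413 (2006).
\bibitem{Knap} M. Knap, E. Berg, M. Ganahl, and E. Demler, Phys. Rev. B {\bf 86}, 064501 (2012); arXiv:1112.5662.
\bibitem{LP} J. L. Lebowitz and O. Penrose, J. Math. Phys. {\bf 7}, 98 (1966).
\bibitem{LMP} J. L. Lebowitz, A. Mazel, and E. Presutti, J. Stat. Phys. {\bf 94}, 955 (1999).
\bibitem{Baffioni} F. Baffioni, T. Kuna, I. Merola, and E. Presutti, {\it A liquid vapor phase transition in quantum statistical mechanics}, mp\_arc 04-108 (2004).
\bibitem{He} Q. He, I. Jauslin, J. Lebowitz, and R. Peled, arXiv:2510.24825.
\bibitem{OpenAI} OpenAI, {\it A continuum temperature singularity for a radial pair potential} and {\it A radial continuum phase transition with algebraic decay}, preprints, github.com/openai/math (2026).
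\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).
\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. {\bf 62}, 1 (1978).
\bibitem{BC} M. Biskup and L. Chayes, Commun. Math. Phys. {\bf 238}, 53 (2003).
\bibitem{Dyson} F. J. Dyson, Commun. Math. Phys. {\bf 12}, 91 (1969).
\bibitem{Giovanazzi} S. Giovanazzi, A. G\"orlitz, and T. Pfau, Phys. Rev. Lett. {\bf 89}, 130401 (2002).
\bibitem{Deng} F. Deng {\it et al.}, Phys. Rev. Lett. {\bf 130}, 183001 (2023).
\bibitem{Girardeau} M. Girardeau, J. Math. Phys. {\bf 1}, 516 (1960).
\bibitem{FS} C. Fefferman and E. M. Stein, Acta Math. {\bf 129}, 137 (1972).
\bibitem{Thouless} D. J. Thouless, Phys. Rev. {\bf 187}, 732 (1969).
\bibitem{Robinson} D. W. Robinson, {\it The Thermodynamic Pressure in Quantum Statistical Mechanics} (Springer, Berlin, 1971).
\bibitem{Davies} E. B. Davies, {\it Heat Kernels and Spectral Theory} (Cambridge University Press, Cambridge, 1989).
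\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005), Chap.~1.
\end{thebibliography}

\end{document}
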